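# The Gaudin model for unitarizable modules over simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be the Gaudin algebra of a simple Lie algebra $\mathfrak g$ with a regular diagonal twist. We describe its spectrum on any tensor product of irreducible highest weight modules by characteristic cycles of Schubert varieties of the Langlands dual group, and we show that $\mathcal A$ acts cyclically when these cycles are smooth. We prove that they are smooth for all unitarizable highest weight modules, in every type. On each weight space of a tensor product of such modules, $\mathcal A$ therefore has a cyclic vector, acts through a Frobenius algebra, and has simple spectrum for all real parameters. Two examples show that neither the twist nor unitarity can be dropped.

## 1. Introduction

The Gaudin algebra of a simple Lie algebra $\mathfrak g$ is a commutative subalgebra $\mathcal A_{\mathbf z,\chi}\subset U(\mathfrak g)^{\otimes\ell}$ obtained from the center of the affine vertex algebra at the critical level [FFR, FFTL]. It depends on pairwise distinct points $\mathbf z=(z_1,\dots,z_\ell)$ and on a twist $\chi\in\mathfrak h^*$. Its eigenvalues are opers for the Langlands dual Lie algebra.

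For finite-dimensional irreducible modules, cyclicity and simplicity of the spectrum are known in all types [MTV, FFRy, Ry, Lu]. Much less is known in infinite dimensions. Cheong and Lam [ChL] studied unitarizable modules over classical Lie (super)algebras with a twist. They obtained simple spectrum for a class of modules in type A, and expected the finite-dimensional theorems to have unitarizable analogs. For $\chi=0$, Cao, Cheong and Lam [CCL] proved such an analog for the unitarizable modules of general linear Lie (super)algebras labeled by generalized partitions. Both proofs pass to finite-dimensional modules through dualities in type A.

Let $\mathbb L=L(\lambda_1)\otimes\dots\otimes L(\lambda_\ell)$, and let $\chi$ be regular. Our first theorem covers every real form, including the conformal algebras $\mathfrak{so}(2,d)$ and the Hermitian forms of $E_6$ and $E_7$. It covers both the continuous and the discrete part of the unitary range.

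**Theorem 1.1** (Theorem 4.3). *Suppose that all $L(\lambda_j)$ are unitarizable for the same real form of $\mathfrak g$. Then on every weight space of $\mathbb L$:*

1. *$\mathcal A_{\mathbf z,\chi}$ has a cyclic vector, for every $\mathbf z$.*
2. *The image of $\mathcal A_{\mathbf z,\chi}$ is a complete intersection, hence a Frobenius algebra.*
3. *$\mathcal A_{\mathbf z,\chi}$ is diagonalizable with simple spectrum for all real $(\mathbf z,\chi)$, hence for generic $(\mathbf z,\chi)$.*

This is a consequence of a theorem on arbitrary highest weights. To each $\lambda\in\mathfrak h^*$ we attach a Lagrangian cycle $\Lambda(\lambda)$. It is an open part of the characteristic cycle of the intersection cohomology sheaf of a Schubert variety on the dual side.

**Theorem 1.2** (Theorem 4.2). *For arbitrary $\lambda_1,\dots,\lambda_\ell$, the eigenvalues of $\mathcal A_{\mathbf z,\chi}$ on $\mathbb L$ are in bijection with the rational Miura opers whose local monodromy and horizontal flag at each $z_j$ define a point of $\Lambda(\lambda_j)$. If all $\Lambda(\lambda_j)$ are smooth, then assertions 1 and 2 of Theorem 1.1 hold.*

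A description of the spectrum by opers with monodromy in a Borel subgroup was proposed in [EFK] for contragredient Verma modules and $\chi=0$.

To prove Theorem 1.2, we insert auxiliary Verma modules with variable highest weights. This turns a generalized eigenspace into a Cohen–Macaulay module. We compute its cycle by comparing Miura opers with the Steinberg variety. When the cycle is smooth, the Auslander–Buchsbaum formula shows that the module is free of rank one. This last device is borrowed from Diamond's form of the Taylor–Wiles method [Di], and the comparison is modeled on Frenkel and Gaitsgory [FG]. We then deduce smoothness for unitarizable weights from Parthasarathy's inequality. That step uses a geometric form of the Enright–Shelton reduction [ES], and is guided by the Kostant property of unitarizable modules [En, BH].

Both hypotheses matter. For $\mathfrak{sp}_4$ and $\chi=0$ we find unitarizable modules for which the spectrum on singular vectors is never simple. So the theorem of [CCL] does not hold verbatim in all types. For $\mathfrak{sl}_5$ and regular $\chi$ we find irreducible highest weight modules with no cyclic vector. We do not treat superalgebras, and we leave the case $\chi=0$ open in types D and E.

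Section 2 collects preliminaries, and Section 3 treats Gaudin algebras on Verma modules. The main results are stated in Section 4 and proved in Section 5. Section 6 contains the two examples.

**Notations.** We work over $\mathbb C$. The algebra $\mathfrak g$ has Cartan subalgebra $\mathfrak h$, roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_r$, Chevalley generators $E_i,F_i$, root lattice $Q$, Weyl group $W$ and Coxeter number $\mathsf h$. We write $w\cdot\lambda=w(\lambda+\rho)-\rho$. The Verma module is $M(\lambda)$, and $L(\lambda)$ is its irreducible quotient.

## 2. Preliminaries

The dual Lie algebra $\check{\mathfrak g}$ has Cartan subalgebra $\mathfrak h^*$ and roots $\beta^\vee$. Let $\check G$ be its simply connected group. Let $\check N\subset\check B$ correspond to the positive roots, and let $\check B_-$ be the opposite Borel subgroup. Let $f$ be the sum of root vectors for the $-\alpha_i^\vee$.

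### 2.1. Characteristic cycles

Fix $\lambda\in\mathfrak h^*$. Let $H\subset\check G$ be the centralizer of $s=\exp 2\pi i(\lambda+\rho)$. It is connected, its roots are the coroots integral on $\lambda$, and its Weyl group $W_\lambda$ is the integral Weyl group. Put $B=H\cap\check B_-$ and $X=H/B$. Let $\mathfrak n$ be the nilradical of $\mathfrak b=\operatorname{Lie}B$.

Let $\xi^-\in W_\lambda(\lambda+\rho)$ be the element with $\langle\xi^-,\beta^\vee\rangle\notin\mathbb Z_{>0}$ for all $\beta>0$. Let $w\in W_\lambda$ be shortest with $w\xi^-=\lambda+\rho$. Let $S$ be the set of simple roots of $B$ that vanish on $\xi^-$.

For $v\in W_\lambda$, let $X_v$ be the closure of the cell $Bv^{-1}B/B$, and let $\Delta_v$ be the standard perverse sheaf of this cell. The Kazhdan–Lusztig theorem and translation to walls ([So], [Hu, Ch. 7–8]) give integers $c_v$ such that
$$\operatorname{ch}L(\lambda)=\sum_v c_v\operatorname{ch}M(v\xi^--\rho),\qquad [\mathrm{IC}(X_w)]=\sum_v c_v[\Delta_v].\tag{2.1}$$

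Let $\mathrm{St}=\{(x,\mathfrak b'):\mathfrak b'\in X,\ x\in\mathfrak b\cap\mathfrak b'\}$. Let $\tau,\tau':\mathrm{St}\to\mathfrak h^*$ be the images of $x$ in the Cartan quotients of $\mathfrak b$ and $\mathfrak b'$. The locus $\tau'=0$ is the union in $T^*X$ of the conormal bundles of the cells.

The subscheme $\tau'=v\tau$ has a unique component $Z_v$ that dominates $\mathfrak h^*$. The subscheme is generically reduced along $Z_v$, and $Z_v$ lies over $X_v$. Ginzburg's limit formula [Gi, Theorem 3.2], applied to an extremal Plücker coordinate, gives
$$[Z_v]\cdot[\tau'=0]=\mathrm{CC}(\Delta_v).\tag{2.2}$$

For $x\in\mathfrak n$, let $x_\alpha$ be its coefficient at the root $\alpha$. Define
$$\Lambda(\lambda)=\mathrm{CC}(\mathrm{IC}(X_w))\ \text{ restricted to }\ \{x_\alpha\ne0\text{ for all }\alpha\in S\}.$$
This cycle is effective and $B$-invariant. We call it *smooth* at a point if, near that point, it is a smooth subvariety with multiplicity one. For example, $\Lambda(0)$ is the zero section.

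We use the following theorem, due to [BFL, BF] in classical types and to [MS, Zi] in exceptional types.

**Theorem 2.1.** *Let $H$ be simply laced, and let $P$ be a parabolic subgroup with abelian unipotent radical. For every Schubert variety $Y\subset H/P$, the cycle $\mathrm{CC}(\mathrm{IC}(Y))$ is the conormal variety of $Y$.*

### 2.2. Opers

An oper is a class of connections $\partial_t+f+b(t)$, with $b(t)\in\check{\mathfrak b}$, modulo $\check N$-valued gauge transformations. It is determined by canonical coefficients $v_1(t),\dots,v_r(t)$. For $\nu(t)\in\mathfrak h^*$, let $\sigma(\nu)$ be the oper of $\partial_t+f-\nu(t)$. We call $\nu$ a *Miura form* of this oper. Miura forms correspond to horizontal $\check B_-$-reductions in general position with respect to the oper flag.

An oper has *exponent* $\xi$ at $0$ if, after gauging by $t^\rho$, it has a representative $\partial_t+t^{-1}(f-\xi+tb(t))$ with $b$ holomorphic. This is a closed condition on $W\xi$ and on the polar parts of the $v_k$. If $\nu=\mu/t+O(1)$, then $\sigma(\nu)$ has exponent $\mu+\rho$. We need three standard facts [FFR, Fr].

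**(O1)** We have $v_k(\sigma(\nu))=\Theta_k(\nu)+(\text{terms with derivatives})$, where the $\Theta_k$ are basic $W$-invariants. This differential polynomial is homogeneous of weight at most $\mathsf h$, where $\nu^{(m)}$ has weight $m+1$. So if $\nu-g$ is a combination of logarithmic derivatives of monic factors of a polynomial $y$, with $g$ holomorphic, then the polar parts of $\sigma(\nu)$ depend on $g$ only modulo $y^{\mathsf h}$.

**(O2)** If $\nu=-\alpha_i/t+g(t)$, then $\sigma(\nu)$ is regular at $0$ if and only if the Bethe equation $\langle g(0),\alpha_i^\vee\rangle=0$ holds.

**(O3)** Suppose an oper has trivial monodromy and exponent $\lambda+\rho$ at $0$, with $\lambda$ dominant integral. This holds with $\lambda=0$ at a regular point. Then every horizontal flag gives a Miura form with at most a simple pole at $0$. Its residue is $v\cdot\lambda$ for some $v\in W$, and the flags with this residue form a Schubert cell of codimension equal to the length of $v$.

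### 2.3. Unitarizable modules

We consider the $*$-structures with $E_i^*=F_i$ for all $i$, with at most one exception $E_{i_0}^*=-F_{i_0}$, where $\alpha_{i_0}$ has coefficient one in the highest root. They define the compact and Hermitian real forms. These are the only real forms with nontrivial unitarizable highest weight modules [EHW].

In the Hermitian case $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$. Let $\Phi_n^+$ be the set of roots of $\mathfrak p^+$, and call the roots of $\mathfrak k$ compact. If $L(\lambda)$ is unitarizable, then $\lambda$ is real and $\mathfrak k$-dominant integral. Let $V_\lambda$ be the irreducible $\mathfrak k$-module of highest weight $\lambda$. Parthasarathy's inequality [EHW] says that
$$|\mu+\rho|^2\ge|\lambda+\rho|^2\quad\text{whenever }V_\mu\subset\mathfrak p^-\otimes V_\lambda.\tag{2.3}$$

## 3. Gaudin algebras

### 3.1. The Gaudin algebra for $\mathfrak g$

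Evaluate the Feigin–Frenkel center on the currents $\chi(a)+\sum_j a^{(j)}/(t-z_j)$, for $a\in\mathfrak g$. The coefficients of the resulting rational functions generate $\mathcal A=\mathcal A_{\mathbf z,\chi}$. Until Section 6, $\chi$ is regular. We use the following known properties.

**(G1)** [FFTL] The algebra $\mathcal A$ is generated by the coefficients of an $\mathcal A$-valued oper $\sigma_{\mathcal A}$, regular on $\mathbb C\setminus\{z_j\}$. On a tensor product of highest weight modules of highest weights $\lambda_j$, it has exponent $\lambda_j+\rho$ at $z_j$. On the product of the highest weight vectors it equals $\sigma(\chi+\sum_j\lambda_j/(t-z_j))$.

**(G2)** [Lu, Proposition 2.4 and Lemma 2.6] The elements of $\mathcal A$ are fixed by the Cartan anti-involution, so they are symmetric for the tensor Shapovalov form. The generators are real when $\mathbf z$ and $\chi$ are real.

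**(G3)** [FFTL], [FFRy, Corollary 5] On a tensor product of finite-dimensional irreducible modules, $\mathcal A$ has a cyclic vector, and its eigenvalues have trivial monodromy.

### 3.2. Baxter polynomials

By (O1) and the regularity of $\chi$, there is a unique series
$$\nu_{\mathcal A}=\chi+\nu_1t^{-1}+\nu_2t^{-2}+\cdots,\qquad \nu_m\in\mathfrak h^*\otimes\mathcal A,$$
with $\sigma(\nu_{\mathcal A})=\sigma_{\mathcal A}$. Its coefficients generate $\mathcal A$. Modulo $t^{-2}$, only the top symbols of the Segal–Sugawara vectors contribute to $v_k(\sigma_{\mathcal A})$. Hence the coefficient of $t^{-1}$ is the element $d\Theta_k(\chi)\in\mathfrak h$ acting diagonally. So $\nu_1$ acts on each weight space by its weight.

**Lemma 3.1.** *Let $\gamma=\sum\gamma_i\alpha_i$. On the space of weight $\sum\lambda_j-\gamma$ in a tensor product of highest weight modules,*
$$\nu_{\mathcal A}=\chi+\sum_j\frac{\lambda_j}{t-z_j}-\sum_i\alpha_i\frac{y_i'}{y_i},\tag{3.1}$$
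*where $y_i$ is a monic polynomial of degree $\gamma_i$ with coefficients in the image of $\mathcal A$.*

*Proof.* Formula (3.1) defines a series $y_i=t^{\gamma_i}(1+O(t^{-1}))$. We must show that it has no negative powers of $t$. It suffices to treat Verma modules, where its coefficients are matrices that depend algebraically on $(\mathbf z,\chi,\lambda_j)$. By Zariski density, we may take $\mathbf z,\chi$ real and the $\lambda_j$ dominant integral and large. The weight space is then that of a finite-dimensional module, and $\mathcal A$ is diagonalizable on it by (G2).

Each eigenvalue has trivial monodromy by (G3). At infinity it has a pole of order two with regular semisimple leading term. Its monodromy there is a product of two Stokes multipliers, lying in opposite unipotent subgroups, and a torus element [Bo]. So both multipliers are trivial, and the formal Miura form converges. The corresponding horizontal flag extends to a rational one. By (O3), the Miura form has the shape (3.1) with polynomial $y_i$. ∎

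### 3.3. Tensor products of Verma modules

Take $\ell+k$ marked points, with $k\ge\mathsf h\sum\gamma_i$. Place at them Verma modules whose highest weights $\boldsymbol\lambda$ are variables. The space $\mathcal M_\gamma$ of weight $\sum\lambda_j-\gamma$ is finite free over $\mathbb C[\boldsymbol\lambda]$. By Lemma 3.1, it is a coherent sheaf on the space of pairs $(\boldsymbol\lambda,y)$.

Let $C^\circ_\gamma$ be the set of pairs such that no $y_i$ vanishes at a marked point and the oper of (3.1) is regular at the roots of the $y_i$. Let $C_\gamma$ be its closure.

**Proposition 3.2.** *The variety $C_\gamma$ is irreducible, and the cycle of $\mathcal M_\gamma$ is $[C_\gamma]$.*

*Proof.* Varying the last $k$ weights changes the regular part of (3.1) at the roots by an arbitrary class modulo $(\prod y_i)^{\mathsf h}$. Hence, where $\prod y_i$ has simple roots, the Bethe equations are independent linear conditions on $\boldsymbol\lambda$. They cut out a smooth irreducible variety of the same dimension as the space of $\boldsymbol\lambda$.

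This variety is dense in $C^\circ_\gamma$. Indeed, near a root of $\prod y_i$, keep the oper fixed and move the horizontal flag. The flags that lie, at some nearby $t$, in a Schubert cell of codimension at least two form a set of measure zero. By (O3), a generic nearby flag therefore gives only residues $-\alpha_i$. Make such a move near every root. Then adjust the last $k$ weights so that the regular parts match modulo $(\prod y_i)^{\mathsf h}$. By (O1), the result is a nearby point of $C^\circ_\gamma$ with simple roots.

Every component of the support of $\mathcal M_\gamma$ dominates the space of $\boldsymbol\lambda$. For generic $\boldsymbol\lambda$, (G1) forces the residue of (3.1) at $z_j$ to be $\lambda_j$. So the support is $C_\gamma$. At its generic point the operators $y_i$ satisfy the Bethe equations, which define a reduced scheme. Finally, by (G3) the fibers of $\mathcal M_\gamma$ at large dominant integral $\boldsymbol\lambda$ are cyclic. So $\mathcal M_\gamma$ is generically cyclic, and its generic length is one. ∎

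## 4. Gaudin algebras for highest weight modules

### 4.1. Local invariants

We keep the notation of Section 2.1.

**Lemma 4.1.** *Let $R$ be an Artinian local $\mathbb C$-algebra, and let $\xi\in\mathfrak h^*\otimes R$ lift $\xi^-$. An $R$-valued oper with exponent $\xi$ at $0$ has a unique representative*
$$\nabla^-=\partial_t+t^{-1}(f-\xi-tu(t)),$$
*with $u$ holomorphic and $\mathfrak h^*\otimes R$-valued.*

*Proof.* Start from $\partial_t+t^{-1}(f-\xi+tb(t))$. We seek an $\check N$-valued gauge transformation, equal to $1$ at $0$, that makes this connection $\check{\mathfrak b}_-$-valued. At order $m\ge1$ we must invert $m+\operatorname{ad}(f-\xi)$ on $\check{\mathfrak g}/\check{\mathfrak b}_-$. Its eigenvalues $m-\langle\xi^-,\beta^\vee\rangle$ are nonzero. So there is a unique formal solution, and it converges by the Briot–Bouquet theorem. ∎

Now let $\nu$ have at most a simple pole at $0$, with residue in $\lambda+Q$. Suppose that $\sigma(\nu)$ has exponent $\lambda+\rho$. The monodromy of $\nabla^-$ lies in $\check B_-$, and it fixes the horizontal flag $\mathfrak b'$ defined by $\nu$.

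Bring $\nabla^-$ to its Poincaré–Dulac normal form by a $\check B_-$-valued gauge transformation. The monodromy becomes $s\exp(2\pi ix)$ with $x\in\mathfrak n$. The residue $f-\xi^-$ is a regular element, so its nilpotent part is regular in the centralizer of $\xi^-$. Hence $x_\alpha\neq0$ for $\alpha\in S$.

The flag $\mathfrak b'$ is fixed by $s$. The image of $s$ in its torus quotient is $\exp2\pi i(\rho+\operatorname{Res}\nu)=s$, so $\mathfrak b'\in X$. We obtain a point $(x,\mathfrak b')\in\mathrm{St}$ with $\tau=\tau'=0$, well defined up to $B$. We call it the *local invariant* of $\nu$.

### 4.2. Main results

Let $\mathbb L=\bigotimes_jL(\lambda_j)$. Let $\mathcal B$ be the set of functions $\nu$ of the form (3.1), with the $y_i$ monic complex polynomials, such that $\sigma(\nu)$ is regular on $\mathbb C\setminus\{z_j\}$ and has exponent $\lambda_j+\rho$ at $z_j$. Let $\mathbb L_\nu$ be the generalized eigenspace on which $\nu_{\mathcal A}$ has eigenvalue $\nu$. By Lemma 3.1, $\mathbb L=\bigoplus_{\nu\in\mathcal B}\mathbb L_\nu$.

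**Theorem 4.2.** *Let the $\lambda_j$ be arbitrary. Let $\nu\in\mathcal B$ have local invariant $p_j$ at $z_j$.*

1. *$\mathbb L_\nu\ne0$ if and only if $p_j$ lies on $\Lambda(\lambda_j)$ for all $j$.*
2. *If each $\Lambda(\lambda_j)$ is smooth at $p_j$, then $\mathbb L_\nu$ is a cyclic $\mathcal A$-module, and the image of $\mathcal A$ in $\operatorname{End}\mathbb L_\nu$ is a complete intersection.*
3. *If $\mathbb L_\nu$ is nonzero and cyclic, and the cycles $\Lambda(\lambda_j)$ are multiplicity free, then each $\Lambda(\lambda_j)$ is Gorenstein at $p_j$.*

**Theorem 4.3.** *If $L(\lambda)$ is unitarizable, then $\Lambda(\lambda)$ is smooth. Consequently, the three assertions of Theorem 1.1 hold.*

**Corollary 4.4.** *In the setting of Theorem 1.1, every eigenspace of $\mathcal A$ is one-dimensional, and the image of $\mathcal A$ on each weight space is a maximal commutative subalgebra. In particular, for real regular $\chi$, the shift of argument subalgebra has an orthogonal eigenbasis, unique up to scalars, in every unitarizable highest weight module.*

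*Proof.* Apply [Lu, Lemma 1.3]. The last assertion is the case $\ell=1$. ∎

## 5. Proof of the main results

Fix $\nu^0\in\mathcal B$. Add its other poles to $\mathbf z$, with trivial modules attached. This changes neither the action of $\mathcal A$ nor the assertions, since $\Lambda(0)$ is the zero section and the oper is regular at those points. Let $\kappa_j^0$ be the residue of $\nu^0$ at $z_j$. We add a subscript $j$ to the objects of Section 2.1 attached to $\lambda_j$.

### 5.1. Comparison with the Steinberg variety

Choose a large integer $N$, an integer $k\ge\ell\mathsf h(rN+1)$, and auxiliary points $x_1,\dots,x_k$. Consider tuples $(\eta_a,\xi_j,\kappa_j,y_{ij})$, where $\eta_a,\xi_j,\kappa_j\in\mathfrak h^*$ and $y_{ij}$ is monic of degree $N$. Put
$$\nu=\chi+\sum_a\frac{\eta_a}{t-x_a}+\sum_j\Big(\frac{\kappa_j}{t-z_j}-\sum_i\alpha_i\,\partial_t\log\frac{y_{ij}}{(t-z_j)^N}\Big).\tag{5.1}$$
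Let $\mathcal Y$ be the scheme of tuples for which $\sigma(\nu)$ is regular away from the $z_j$ and $x_a$, and has exponent $\xi_j$ at $z_j$. Let $\mathcal O$ be its completed local ring at the point
$$\eta=0,\qquad \xi_j=\xi_j^-,\qquad \kappa_j=\kappa_j^0,\qquad y_{ij}=(t-z_j)^N.$$
At this point $\nu=\nu^0$.

**Proposition 5.1.** *For some $m$, there is a formally smooth morphism $\pi$ from $\operatorname{Spf}\mathcal O[[s_1,\dots,s_m]]$ to the completion of $\prod_j\mathrm{St}_j$ at $(p_j)$, such that $\tau_j=\xi_j-\xi_j^-$ and $\tau_j'=\kappa_j-\kappa_j^0$.*

*Proof.* We first work at one point $z_j=0$ and omit $j$. Fix a small disc around $0$. For an Artinian local algebra $R$, let $O_R$ be the ring of $R$-valued holomorphic functions on the disc, and let $K_R=O_R[t^{-1}]$. Let $D(R)$ be the set of lifts $(\xi,\nu)$ of $(\xi^-,\nu^0)$, with $\nu\in\mathfrak h^*\otimes K_R$, such that $\sigma(\nu)$ has exponent $\xi$.

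*Step 1.* By Lemma 4.1, $D(R)$ is in bijection with the set of lifts $(\xi,u,\mathfrak b')$ in which the flag $\mathfrak b'$ is fixed by the monodromy $\mathbf m(\xi,u)$ of $\nabla^-$. Indeed, such a flag extends to a horizontal reduction, which is meromorphic because the singularity is regular. It is in general position over $K_R$, since it is so modulo the maximal ideal. So it defines a Miura form.

*Step 2.* The map $(b,\xi,u)\mapsto b\,\mathbf m(\xi,u)\,b^{-1}$, with $b\in\check B_-$, is formally smooth over $\check B_-$. Its source is unobstructed, so it suffices to check that it is surjective on tangent spaces.

First-order deformations of the monodromy, up to conjugation, form the cokernel of $t\nabla^-$ on $\check{\mathfrak b}_-\otimes K_{\mathbb C}$. For $n<0$, the operator $n+\operatorname{ad}(f-\xi^-)$ is invertible on $\check{\mathfrak b}_-$. So every class has a holomorphic representative. The map $\operatorname{ad}f$ sends $\check{\mathfrak b}_-$ onto its nilradical and lowers the principal degree by one. Starting from the lowest degree, we can therefore make the representative $\mathfrak h^*$-valued. It is then a variation of $(\xi,u)$, as required.

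Near $s\exp(2\pi ix)$, every element of $\check B_-$ is uniquely of the form $g\,s\exp(2\pi i\tilde x)\,g^{-1}$. Here $\tilde x\in\mathfrak b$, and $\log g$ lies in the sum of the nonintegral root spaces. By the Jordan decomposition, a nearby flag fixed by $s\exp(2\pi i\tilde x)$ lies in $X$ and contains $\tilde x$.

With Step 1, this gives a formally smooth map $D\times\widehat{B}_-\to\widehat{\mathrm{St}}$, where $\widehat B_-$ is the relevant completion of $\check B_-$. The torus parts of the monodromy in the two flags give $\tau=\xi-\xi^-$ and $\tau'=\kappa-\kappa^0$, where $\kappa=\operatorname{Res}\nu$.

*Step 3.* For large $N$, every $\nu$ occurring in $D(R)$ has a unique expression
$$\nu=\kappa/t-\sum_i\alpha_i\,\partial_t\log(y_i/t^N)+g,$$
with $g$ holomorphic and $y_i$ a monic lift of $t^N$.

To see this, let $\varpi_i$ be a fundamental weight of $\check G$. Take the representation with lowest weight $-\varpi_i$. The connection $\partial_t+f-\nu$ has a flat section along the lowest weight vector, with coefficient
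$$\exp\Big(-\int\langle\nu,\varpi_i\rangle\Big)=t^{-\langle\kappa,\varpi_i\rangle}\phi_i,\qquad\phi_i\in K_R^\times.$$
Gauge transformations by $\check N$ do not change this coefficient. Since $\nabla^-$ has a simple pole, the order of the pole of $\phi_i$ is bounded independently of $R$. Modulo the maximal ideal, $\phi_i$ is a holomorphic unit. Weierstrass preparation applied to $t^N\phi_i$ gives $y_i$.

*Step 4.* Put $\Pi_j=((t-z_j)\prod_iy_{ij})^{\mathsf h}$. By (O1), the condition defining $D_j$ depends on $g_j$ only modulo $\Pi_j$. Let $e_j$ be an $\mathfrak h^*$-valued holomorphic function near $z_j$ with coefficients in the maximal ideal of $R$. Send a point of $\operatorname{Spf}\mathcal O$, together with $(e_j)$, to $(\xi_j,\nu+\Pi_je_j)_j\in\prod_j D_j$.

This map is formally smooth. Indeed, $\eta\mapsto\sum_a\eta_a/(t-x_a)$ is surjective modulo $\prod_j\Pi_j$. So a lift of the local data determines $\xi_j,\kappa_j,y_{ij}$, can be matched modulo the $\Pi_j$ by a lift of $\eta$, and then determines the $e_j$.

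Compose this map with those of Step 2. Restrict the $e_j$ to a finite-dimensional space on which the tangent map is still surjective. The restriction remains formally smooth, because any lift over a small extension can be corrected by the kernel of the tangent map. This is $\pi$. ∎

### 5.2. The cycle of a generalized eigenspace

Let each $V_j$ be a subquotient of a Verma module $M(v\xi_j^--\rho)$, with $v\in W_{\lambda_j}$. Place $V_j$ at $z_j$, and place $M(\eta_a)$ at $x_a$, with $\eta_a$ variable. Complete the tensor product at $\eta=0$, weight space by weight space. Let $\mathcal F(V_1,\dots,V_\ell)$ be the summand on which $\nu_{\mathcal A}$ reduces to $\nu^0$.

This construction is exact in each $V_j$, and the result is finite free over $\mathbb C[[\eta]]$. By Lemma 3.1 and Hensel's lemma, $\nu_{\mathcal A}$ has the form (5.1) on it, with $\kappa_j=\kappa_j^0$. By (G1), it is thus an $\mathcal O$-module, with $\xi_j=\xi_j^-$. Write $\mathcal F=\mathcal F(L(\lambda_1),\dots,L(\lambda_\ell))$.

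**Proposition 5.2.** *The cycle of $\mathcal F[[s_1,\dots,s_m]]$ is $\pi^*\big(\prod_j\Lambda(\lambda_j)\big)$.*

*Proof.* Fix $v_j\in W_{\lambda_j}$ and put $\mu_j=v_j\xi_j^--\rho$. Form the analogous module $\mathcal F_v$ from the Verma modules $M(\mu_j+\epsilon_j)$, completing also at $\epsilon=0$. It is free over $\mathbb C[[\epsilon,\eta]]$. It is an $\mathcal O$-module, with
$$\kappa_j=\kappa_j^0+\epsilon_j,\qquad\xi_j=\xi_j^-+v_j^{-1}\epsilon_j.$$
Let $\mathcal Y_v\subset\mathcal Y$ be the subscheme defined by these relations. By Proposition 3.2, the cycle of $\mathcal F_v$ is the germ of the corresponding variety $C_\gamma$, embedded in $\mathcal Y_v$.

This germ is exactly the union of the components of $\mathcal Y_v$ that dominate the space of $\epsilon$. Indeed, take a point of $\mathcal Y_v$ with generic $\epsilon$. The residue of $\nu$ at $z_j$ lies in $\mu_j+\epsilon_j+Q$ and in $W\cdot(\mu_j+\epsilon_j)$. So it equals $\mu_j+\epsilon_j$, and the point lies in $C_\gamma^\circ$.

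By Proposition 5.1, $\mathcal Y_v$ is the preimage under $\pi$ of the subscheme $\tau_j'=v_j\tau_j$, after adjoining the variables $s_i$. Killing $\mathbb C[\epsilon]$-torsion commutes with flat pullback. Hence the cycle of $\mathcal F_v[[s]]$ is $\pi^*[\prod_j Z_{v_j}]$.

The coordinates of $\epsilon$ form a regular sequence on $\mathcal F_v$. So the cycle of $\mathcal F_v/\epsilon\mathcal F_v$ is the intersection of the cycle of $\mathcal F_v$ with $\epsilon=0$. By (2.2), the module $\mathcal F(M(\mu_1),\dots,M(\mu_\ell))$ has cycle $\pi^*\prod_j\mathrm{CC}(\Delta_{v_j})$.

Cycles are additive in exact sequences. So (2.1) gives the cycle $\pi^*\prod_j\mathrm{CC}(\mathrm{IC}(X_{w_j}))$ for $\mathcal F$. Each $p_j$ lies in the open set that defines $\Lambda(\lambda_j)$, and the result follows. ∎

*Proof of Theorem 4.2.* We have $\mathcal F/\eta\mathcal F=\mathbb L_{\nu^0}$. Indeed, a nontrivial composition factor of $M(0)$ placed at $x_a$ forces a pole of $\nu_{\mathcal A}$ at $x_a$, by Lemma 3.1, and $\nu^0$ has no pole there. Assertion 1 now follows from Proposition 5.2.

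The module $\mathcal F$ is Cohen–Macaulay, so it has no embedded primes. If its cycle is multiplicity free, then $\overline{\mathcal O}=\mathcal O/\operatorname{Ann}\mathcal F$ is therefore reduced. Under the hypothesis of assertion 2, $\overline{\mathcal O}$ is regular. By the Auslander–Buchsbaum formula $\mathcal F$ is free over it, necessarily of rank one. Thus $\mathbb L_{\nu^0}\cong\overline{\mathcal O}/(\eta)$. The ring $\mathcal O$ acts on $\mathbb L_{\nu^0}$ through the image of $\mathcal A$, and $\eta$ is a system of parameters of $\overline{\mathcal O}$. This proves assertion 2.

If $\mathbb L_{\nu^0}$ is cyclic, then $\mathcal F\cong\overline{\mathcal O}$ by Nakayama's lemma. By (G2), the Shapovalov form makes $\overline{\mathcal O}/(\eta)$ a Frobenius algebra. So $\overline{\mathcal O}$ is Gorenstein, and assertion 3 follows. ∎

### 5.3. Smoothness for unitarizable weights

The following lemma removes one singular root. We identify the cotangent space of $H/P$ at a parabolic subalgebra with its nilradical.

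**Lemma 5.3.** *Let $H$ be reductive and simply laced. Let $P$ be parabolic with abelian unipotent radical, and let $o\in H/P$ be the base point. Let $B'$ be a Borel subgroup with a maximal torus $T\subset P$. Let $\alpha$ be a simple root of $B'$ that is a root of the unipotent radical of $P$. Let $H'$ be generated by $T$ and the root subgroups orthogonal to $\alpha$.*

*Then the open set $x_\alpha\ne0$ in the conormal variety of $B'o$ is isomorphic to the product of $\mathbb C^\times$, an affine space, and the conormal variety of $(B'\cap H')o$ in $H'o$. The isomorphism preserves the coefficients at the simple roots orthogonal to $\alpha$.*

*Proof.* Grade by $\alpha^\vee$. The nilradical of $\operatorname{Lie}B'$ is $\mathfrak n'=\mathbb Ce_\alpha\oplus\mathfrak n_1\oplus\mathfrak n_0\oplus\mathfrak n_{-1}$. The subalgebra $\mathfrak n_{-1}$ is abelian. Since $\alpha$ is simple, $\operatorname{ad}e_\alpha:\mathfrak n_{-1}\to\mathfrak n_1$ is bijective. Hence $(u,x)\mapsto\operatorname{Ad}(e^u)x$ is an isomorphism
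$$\mathfrak n_{-1}\times(\mathbb C^\times e_\alpha+\mathfrak n_0+\mathfrak n_{-1})\to\{x\in\mathfrak n':x_\alpha\ne0\}.$$

For $\mathfrak q\in H'o$, the nilradical $\mathfrak u$ of $\mathfrak q$ is graded, is abelian, and contains $e_\alpha$. So $\mathfrak u$ lies in nonnegative degrees, and $\mathfrak q$ contains all positive degrees. Consider the map
$$(c,u,x',\mathfrak q)\mapsto e^u\cdot(ce_\alpha+x',\mathfrak q),\qquad c\in\mathbb C^\times,\ u\in\mathfrak n_{-1},\ \mathfrak q\in H'o,\ x'\in\mathfrak u\cap\mathfrak n_0.$$
By the isomorphism above, it is a closed embedding into the locus $x_\alpha\neq0$. For $\mathfrak q\in(B'\cap H')o$, its values lie in the conormal bundle of $B'o$.

Conversely, $B'o=\exp(\mathfrak n_{-1})(B'\cap H')o$. So after translating by $\exp\mathfrak n_{-1}$, a conormal vector with $x_\alpha\ne0$ has the form $(ce_\alpha+x_1+x_0,\mathfrak q)$, with $\mathfrak q\in(B'\cap H')o$ and $x_1\in\mathfrak u\cap\mathfrak n_1$. A multiple $u$ of $[e_{-\alpha},x_1]$ lies in $\mathfrak n_{-1}\cap\mathfrak q$, and conjugation by $e^u$ removes $x_1$. Thus the two conormal bundles correspond, and so do their closures. Conjugation by $e^u$ does not change the coefficients at simple roots. ∎

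*Proof of Theorem 4.3.* For the compact form, $X_w=X$ and $\Lambda(\lambda)$ is the zero section. So let the form be Hermitian, and put $\xi=\lambda+\rho$. Call $\beta\in\Phi^+$ *singular* if $\langle\xi,\beta^\vee\rangle=0$. Singular roots are noncompact.

The Borel subgroup $B_\lambda=wBw^{-1}$ has as roots the integral coroots that are positive on $\xi$, together with $-\beta^\vee$ for $\beta$ singular. Let $P\supset B$ be the parabolic subgroup of $H$ whose Levi factor has the compact coroots. The group $B_\lambda$ contains the positive compact coroots. So $wX_w$ is the preimage of $Y=\overline{B_\lambda o}\subset H/P$, and it suffices to prove smoothness on $H/P$.

If no noncompact coroot is integral, then $H/P$ is a point. If $\mathfrak g=\mathfrak{so}_{2n+1}$, the other possibilities are $\mathbb P^1$ and $\mathbb P^{2n-1}$. In these cases $Y$ is smooth and we are done. Two cases remain:

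- (a) $\mathfrak g$ is simply laced and $\lambda$ is integral.
- (b) $\mathfrak g=\mathfrak{sp}_{2n}$, and the coordinates $\xi_1>\dots>\xi_n$ of $\xi$ lie all in $\mathbb Z$ or all in $\frac12+\mathbb Z$.

*Reduction to a combinatorial property.* In case (a), $H$ is simply laced and $P$ has abelian unipotent radical. The same holds in the half-integral case of (b), where $H$ has type $D_n$ and the noncompact positive coroots are $e_i+e_j$.

In the integral case of (b), $H$ has type $B_n$. We use the isomorphism $\mathrm{OG}(n,2n+1)=\mathrm{OG}(n+1,2n+2)$, which preserves Schubert cells, to replace $H$ by a group of type $D_{n+1}$. This adds a coordinate $e_0$, and we put $\xi_0=0$. Suppose $\xi_m=0$ with $m\geq1$. Then the simple root $-e_m$ is replaced by the two simple roots $-e_m\pm e_0$. The coefficient at $-e_m+e_0$ is semi-invariant under the Borel subgroup and vanishes on the cotangent space at $o$. So it vanishes on the conormal variety of $Y$, and the condition at $-e_m$ becomes the condition at $-e_m-e_0$.

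We are now always in the setting of Theorem 2.1, and we use the words "singular" and "noncompact" for the roots of this simply laced group. The singular roots are mutually orthogonal. In case (a) this holds because otherwise a difference of two of them would be a compact singular root. In case (b) it holds because $\xi_1,\dots,\xi_n$ are distinct. Let $\mathcal I$ be the set of noncompact positive roots that are positive on $\xi$ and orthogonal to all singular roots.

Apply Lemma 5.3 once for each singular root. We are reduced to proving that the closure of $\exp(\mathfrak m_+)o$ is smooth, where $\mathfrak m_\pm$ is spanned by the root vectors for $\pm\mathcal I$. We shall prove:

**(∗)** *If $\beta_1,\beta_2\in\mathcal I$ are orthogonal, and $\beta_1+\beta_2=\beta+\beta'$ with $\beta,\beta'$ noncompact positive roots, then $\beta\in\mathcal I$.*

Property (∗) gives $[[\mathfrak m_+,\mathfrak m_-],\mathfrak m_+]\subset\mathfrak m_+$. Indeed, if $\beta_1+\beta_2-\beta_3$ is a root with $\beta_i\in\mathcal I$, then either $\beta_3\in\{\beta_1,\beta_2\}$ or $\beta_1\perp\beta_2$. Hence $\mathfrak m_-\oplus[\mathfrak m_+,\mathfrak m_-]\oplus\mathfrak m_+$ is a reductive subalgebra. The orbit of $o$ under the corresponding group is a flag variety of dimension $|\mathcal I|$ containing $\exp(\mathfrak m_+)o$. So the closure is smooth.

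*Proof of (∗) in case (a).* Normalize all roots by $(\beta,\beta)=2$. The $\mathfrak k$-module $\mathfrak p^-$ is minuscule. So $\mathfrak p^-\otimes V_\lambda$ contains $V_{\lambda-\beta}$ whenever $\beta\in\Phi_n^+$ and $\lambda-\beta$ is $\mathfrak k$-dominant. In that case (2.3) gives $(\xi,\beta)\le1$. Therefore:
$$\text{if }\beta\in\Phi_n^+\text{ and }(\xi,\beta)\ge2,\text{ then }(\xi,\alpha)=(\alpha,\beta)=1\text{ for some compact simple }\alpha.\tag{5.2}$$

Put $\delta=\beta_1+\beta_2$ and $E(\delta)=\{\zeta\in\Phi_n^+:\delta-\zeta\in\Phi_n^+\}$. Elements of $\Phi_n^+$ have nonnegative inner products. So $E(\delta)$ is orthogonal to the singular roots, and $\xi$ does not vanish on any of its elements.

Suppose that (∗) fails. Choose $\beta\in E(\delta)$ with $(\xi,\beta)$ negative and as large as possible, and keep $\beta$ fixed. Consider all sums $\delta=\beta+\beta'$, with $\beta'\in\Phi_n^+$ orthogonal to $\beta$, that satisfy:

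1. every $\zeta\in E(\delta)$ has $(\xi,\zeta)>0$ or $(\xi,\zeta)\le(\xi,\beta)$;
2. $\xi$ is positive on both $\zeta$ and $\delta-\zeta$ for some $\zeta\in E(\delta)$.

The original $\delta$ is one of them. Choose one with $(\xi,\delta)$ minimal. By condition 2, $(\xi,\beta')\ge3$. Take $\alpha$ as in (5.2) for $\beta'$. There are three possibilities.

- If $(\alpha,\beta)=1$, then $\beta-\alpha\in\Phi_n^+$ has inner product $-1$ with $\beta'$. This is impossible.
- If $(\alpha,\beta)=-1$, then $\beta+\alpha\in E(\delta)$ violates condition 1.
- If $(\alpha,\beta)=0$, then $s_\alpha\delta=\delta-\alpha$, and $s_\alpha$ sends each $\zeta\in E(\delta)$ to $\zeta$ or $\zeta-\alpha$. Suppose a positive value $(\xi,\zeta)$ drops to zero. Then $\zeta-\alpha$ is singular, so $\zeta\perp\beta$. Since $(\zeta,\delta)=2$, this forces $\zeta=\beta'$, contrary to $(\xi,\beta')\ge3$. Hence $\delta-\alpha$ satisfies conditions 1 and 2, contrary to minimality.

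This proves (∗) in case (a).

*Proof of (∗) in case (b).* We may assume $\xi_1>0$, since otherwise $\mathcal I$ is empty. Let $J$ be the set of indices not involved in a singular root $e_i+e_j$. Put $J_0=\{i\in J:|\xi_i|\le\xi_1\}$. An index in $J\setminus J_0$ occurs in no root of $\mathcal I$. We show that $\xi_i+\xi_j>0$ for distinct $i,j\in J_0$. Then $\mathcal I$ consists of all these roots $e_i+e_j$, and (∗) is clear.

Write $\lambda=(l_1,\dots,l_n)$. Let $a$ be maximal with $l_a=l_1$, and put $g=\xi_a-1$. Thus $\xi_1,\dots,\xi_a$ descend in steps of one to $g+1$.

Suppose $g\le0$. Then all positive elements of $\xi_1+\mathbb Z$ up to $\xi_1$ are coordinates of $\xi$. So $\xi_i\ge0$ on $J_0$, with at most one zero, and we are done.

Suppose $g>0$. If $a=n$ or $l_a-l_{a+1}\ge2$, then $V_{\lambda-2e_a}\subset\mathfrak p^-\otimes V_\lambda$ by Pieri's rule. Then (2.3) gives $g\le0$, a contradiction. So $l_{a+1}=l_1-1$. Let $b$ be maximal with $l_b=l_1-1$. Pieri's rule and (2.3), applied to $\lambda-e_a-e_b$, give $\xi_b\le-g$. Hence every element of $(\xi_1+\mathbb Z)\cap[-g,\xi_1]$ other than $g$ is a coordinate of $\xi$. So the coordinates indexed by $J_0$ are greater than $g$ or equal to $-g$. This proves (∗).

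Thus $\Lambda(\lambda)$ is smooth. Theorem 4.2 now gives assertions 1 and 2 of Theorem 1.1.

For assertion 3, note that the invariant Hermitian form on the space of weight $\sum\lambda_j-\gamma$ agrees with the Shapovalov form on real vectors, up to a sign depending only on $\gamma$. By (G2), $\mathcal A$ is therefore diagonalizable for real $(\mathbf z,\chi)$. A cyclic diagonalizable module has simple spectrum. Simplicity is a Zariski open condition, so it holds generically. ∎

## 6. Examples

The first example shows that Theorem 1.1 fails for $\chi=0$, when weight spaces are replaced by singular weight spaces.

**Example 6.1.** Let $\mathfrak g=\mathfrak{sp}_4$, with $\alpha_1=(1,-1)$ and $\alpha_2=(0,2)$. Let $\lambda=(-1,-2)$. The module $L(\lambda)$ is unitarizable, since it is the Cartan product of the two halves of the oscillator representation. Consider $L(\lambda)\otimes L(\lambda)$ with $\chi=0$. The Gaudin algebra does not depend on the two points, so we take $\mathbf z=(1,-1)$.

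The Bethe equations for one root $a$ of color $1$ and one root $b$ of color $2$ are
$$\frac{2a}{a^2-1}+\frac2{a-b}=0,\qquad-\frac{4b}{b^2-1}+\frac1{b-a}=0.$$
They have the two solutions $(a,b)=\pm(\sqrt3/2,\,1/\sqrt3)$. The corresponding Bethe vectors [FFR] are singular eigenvectors of weight $(-3,-5)$.

Let $v$ be the highest weight vector. The ratio of the coefficients of $F_1v\otimes F_2v$ and $F_2v\otimes F_1v$ in a Bethe vector is
$$\frac{(b-1)(a+1)}{(a-1)(b+1)}.$$
This ratio is not $\pm1$, and the sign change inverts it. So the two vectors are linearly independent.

In the four-dimensional representation of $\check{\mathfrak g}$, their opers are
$$D_\pm=(\partial-u_1)(\partial-u_2)(\partial+u_2)(\partial+u_1)=\partial^4+\partial\,p_\pm\,\partial+q_\pm,$$
where
$$u_1=-\frac{3t}{t^2-1}-\frac1{t-b},\qquad u_2=\frac t{t^2-1}-\frac1{t-a}+\frac1{t-b}.$$
The two opers have the same exponents at $1,-1,\infty$. So $p_+-p_-$ has at most simple poles at $\pm1$ and is $O(t^{-3})$. Hence $p_+=p_-$.

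Let $\phi=(t^2-1)^{3/2}$. Using $3t^2-4at+1=3(t-b)^2$, we find
$$(\partial+u_2)(\partial+u_1)\phi=-3(t^2-1)^{1/2}\,\frac{t-b}{t-a}.$$
This function is killed by $\partial-u_2$. So $D_\pm\phi=0$, and therefore $q_+=q_-$.

The Gaudin algebra thus has an eigenspace of dimension at least two on this singular weight space, for every $\mathbf z$. By (G2), it has no cyclic vector there. ∎

The second example shows that Theorem 1.1(1) fails for general irreducible highest weight modules.

**Example 6.2.** Let $\mathfrak g=\mathfrak{sl}_5$ and $\lambda_1+\rho=(5,2,4,3,1)$. Then $X_w$ is the preimage of the Schubert variety $\{U:U\cap U_0\ne0\}\subset\mathrm{Gr}(2,5)$, where $\dim U_0=2$. By Theorem 2.1, $\Lambda(\lambda_1)$ is its conormal variety, up to a smooth factor.

Near the zero covector at $U_0$, this conormal variety is the cone of pairs $(A,A')$ of $3\times2$ and $2\times3$ matrices of rank at most one with $AA'=0$ and $A'A=0$. In bidegree $(i,j)$, its coordinate ring is the tensor product of the irreducible $\mathfrak{sl}_3$-module of highest weight $(i,j)$ with $S^{i+j}\mathbb C^2$. So its Hilbert function is $\binom{n+2}2\binom{n+3}3$, and its Hilbert series is
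$$\frac{1+6q+3q^2}{(1-q)^6}.$$
The numerator is not palindromic, so the cone is not Gorenstein.

By (O3), choose $\mu\in W\cdot\lambda_1$, with $\mu\le\lambda_1$, whose Schubert cell lies over $U_0$. Let $z_1=0$ and
$$\nu=\chi+\frac\mu t+\sum_{j\ge2}\frac{\lambda_j}{t-z_j}.$$
For large $\ell$, we can choose $\lambda_2,\dots,\lambda_\ell$ with no integral roots such that $\nu-\mu/t$ vanishes at $0$ to any prescribed order.

The Poincaré–Dulac normal form depends on finitely many Taylor coefficients. So $\nu$, like $\mu/t$, has local invariant with $x=0$ at $z_1$, and its flag lies over $U_0$. For $j\ge2$, the cycle $\Lambda(\lambda_j)$ is a point. By assertions 1 and 3 of Theorem 4.2, $\mathbb L_\nu$ is nonzero and is not cyclic. ∎
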